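# Complete Evaporation of a Schwarzschild Black Hole under Lorentz Invariance Violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tunneling rate expanded to order $l^2$ has been used to argue that the Lorentz-invariance-violating (LIV) dispersion relation $E^2=p^2+m^2-l^2p^2E^2$ halts the evaporation of a Schwarzschild black hole at a horizon radius $r_h\sim l$. In this paper we treat the corresponding Dirac equation in the freely falling frame, in four dimensions and for all partial waves, without expanding in $l$. We prove that the luminosity $P$ is finite, continuous and strictly positive at every black hole mass. We also prove that $P\simeq C_m\,l^{-2}(r_h/l)^{6/7}$ as $r_h\to0$, where $C_m$ is an explicit function of $ml$ times one universal number. The radiation then collects in a line at the energy $1/l$, with a width proportional to $r_h^{2/7}$. Under the usual quasi-static law of mass loss there is no remnant: the mass vanishes at a finite time $t_*$ as $(t_*-t)^7$, and the luminosity vanishes with it.

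## 1. Introduction

Special relativity contains an invariant speed but no invariant length. Gravity and quantum mechanics together supply the Planck length $L_p$, and several approaches to quantum gravity suggest that the dispersion relation of particles changes near such a scale [1]. The change could be seen in the arrival times of photons from gamma-ray bursts [2]. For electrons, the synchrotron radiation of the Crab Nebula strongly constrains a correction linear in the energy [3,4], which directs attention to the quadratic, subluminal relation

$$E^2=p^2+m^2-l^2p^2E^2 ,\qquad l=L_p/\xi_2 . \tag{1}$$

Here $\xi_2$ is a dimensionless parameter and $\hbar=c=1$. Kruglov has constructed a Dirac equation with this dispersion relation [5].

An evaporating black hole [6] must eventually probe the length $l$. Li, Pu, Jiang and Zu [7] applied the tunneling method to Kruglov's equation at order $l^2$. They replaced the particle energy by the temperature, and concluded from a zero of the heat capacity that evaporation ends at $M_{rem}=l/(4\pi G)$. The method was later extended to charged black holes [8]. At that mass, however, the expansion parameter equals one.

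Other treatments also leave the final stage open. Tunneling exponents have been obtained as series in $l$ in both the static and the freely falling frame [9,10], with luminosities computed for large black holes. The mode analysis begun by Unruh [11] and by Corley and Jacobson [12] shows that the Hawking spectrum is robust when the surface gravity is far below the cutoff [13]. In this adiabatic regime it has recently been reconciled with the tunneling method by Del Porro, Liberati and Schneider [14]. Strong dispersion has been studied for one-dimensional flows of bounded velocity [15,16]. To our knowledge, no luminosity has been derived from a dispersive wave equation for a four-dimensional Schwarzschild black hole smaller than the dispersion length.

Our aim is to do this for the relation (1), and so to decide the remnant question from the field equation itself. We use the freely falling frame and the incoming vacuum of [11,12]. With these choices the emission is a problem in ordinary differential equations, which we control at all masses.

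The paper is organized as follows. In Sec. 2 we derive the exact emission rate and show that it vanishes at no more than finitely many frequencies in each partial wave. In Sec. 3 we sum the partial waves, obtain the luminosity and lifetime at the final stage, and compare with earlier findings. Sec. 4 contains our conclusions.

## 2. The LIV Dirac equation and fermions' emission rate

The frame in which (1) holds must be chosen first. In the static frame of [7], a radial quantum of Killing energy $\omega$ has

$$p_r^2=\frac{\omega^2/\Delta-m^2}{\Delta-l^2\omega^2},\qquad \Delta=1-\frac{r_h}{r},\qquad r_h=2GM .$$

This diverges outside the horizon, and its expansion in $l$ fails where the tunneling residue is taken. (The radial equations of [7] give $\Delta+l^2\omega^2$ in the denominator, which corresponds to the opposite sign of the LIV term. We keep the sign in (1).)

We therefore use the frame falling freely from rest at infinity, which is regular on the future horizon. In Painlevé–Gullstrand coordinates,

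$$ds^2=-dt^2+(d\mathbf x-\mathbf v\,dt)^2,\qquad \mathbf v=-w\,\hat{\mathbf r},\qquad w=\sqrt{r_h/r}.$$

Replacing the time derivative in Kruglov's equation by the derivative along the fall gives

$$(i\partial_t-A)(1+l\beta\,\boldsymbol\alpha\cdot\mathbf p)\Psi=(\boldsymbol\alpha\cdot\mathbf p+\beta m)\Psi,\qquad A=\tfrac12(\mathbf v\cdot\mathbf p+\mathbf p\cdot\mathbf v). \tag{2}$$

For $l=0$ this is the ordinary Dirac equation on the Schwarzschild background [17].

From now on we set $l=1$ and fix $m$ with $|m|<1$. We write

$$g^2=1-m,\qquad \nu=\frac{1+m}{2},\qquad D=g^2\nu=\frac{1-m^2}{2}.$$

In terms of $\psi=(1+\beta\boldsymbol\alpha\cdot\mathbf p)\Psi$ and $\chi=-g\beta\Psi$, Eq. (2) reads

$$(i\partial_t-A-\beta)\psi=g\chi,\qquad(\boldsymbol\alpha\cdot\mathbf p-\beta)\chi=g\psi . \tag{3}$$

Thus $i\partial_t\psi=(A+H_0)\psi$, where $H_0=\beta+g^2(\boldsymbol\alpha\cdot\mathbf p-\beta)^{-1}$ is Hermitian and $H_0^2=(p^2+m^2)/(1+p^2)$, in agreement with (1). Reversing the two factors on the left of (2) gives, after conjugation by $\gamma_5$, the same Hamiltonian with $m\to-m$. Since we allow both signs of $m$, both orderings are covered.

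We separate variables as $\psi=e^{-i\omega t}r^{-1}(\psi_1\Omega_\kappa,\,i\psi_2\Omega_{-\kappa})$, and likewise for $\chi$. Here $\Omega_\kappa$ are the spinor harmonics, $\kappa=\pm n$ with $n=1,2,\dots$, and each $\kappa$ has multiplicity $2n$. Now $A=i\sqrt w\,\partial_r\sqrt w$, and the radial equations are

$$\begin{aligned}
(\omega-1-A)\psi_1&=g\chi_1, &\qquad \chi_1'+\frac\kappa r\chi_1&=g\psi_2-\chi_2,\\
(\omega+1-A)\psi_2&=g\chi_2, &\qquad \chi_2'-\frac\kappa r\chi_2&=-g\psi_1-\chi_1 .
\end{aligned}\tag{4}$$

For two solutions $Y=(\chi,\psi)$ and $\tilde Y$ of the same real frequency, the current

$$J(Y,\tilde Y)=i(\bar\chi_1\tilde\chi_2-\bar\chi_2\tilde\chi_1)-w\,\psi^\dagger\tilde\psi \tag{5}$$

is independent of $r$.

The system (4) is regular at the horizon. The origin is a regular singular point in the variable $\sqrt r$, where the solutions behave as $r^n$, $r^{1/4}$, $r^{1/4}$ and $r^{-n}$. The last is not square integrable. We call the span of the other three *admissible*.

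The two $r^{1/4}$ solutions carry flux into the singularity. The $r^n$ solution carries none, so it is the mode whose only outgoing part goes to infinity. We denote it by $Y$. Its leading component is $\chi_L=\chi_2$ for $\kappa>0$ and $\chi_L=\chi_1$ for $\kappa<0$, and we normalize it by $\chi_L/r^n\to1$. It satisfies $J(Y,Y)=0$.

Particles reach infinity for $|m|<\omega<1$. With

$$\mu_1=\frac{\omega-m}{1-\omega},\qquad \mu_2=\frac{\omega+m}{1+\omega},\qquad \sigma=\sqrt{\mu_1/\mu_2},$$

we define the ***asymptotic fluxes*** of $Y$ as the following limits for $r\to\infty$:

$$F_{out}=\lim\frac{|\sigma\chi_1+i\chi_2|^2}{2\sigma},\quad F_{in}=\lim\frac{|\sigma\chi_1-i\chi_2|^2}{2\sigma},\quad F_+=\lim w|\psi_1|^2,\quad F_-=\lim w|\psi_2|^2 . \tag{6}$$

We prove that these limits exist in a uniform form, which will be needed in Sec. 3. For any $L>0$ put

$$r=Lx,\qquad \omega=1-L^2s,\qquad r_h=L^7h^2,\qquad (\chi_1,\chi_2,\psi_1,\psi_2)=(L^2u_1,Lu_2,y_1,Ly_2). \tag{7}$$

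With $W=h/\sqrt x$ and $\hat A=i\sqrt W\partial_x\sqrt W$, Eq. (4) becomes

$$\begin{aligned}
-(s+\hat A)y_1&=gu_1, &\qquad u_1'+\frac\kappa xu_1&=gy_2-u_2,\\
(1+\omega-L^2\hat A)y_2&=gu_2, &\qquad u_2'-\frac\kappa xu_2&=-gy_1-L^2u_1 .
\end{aligned}\tag{8}$$

Fix $\kappa$, and let the parameters lie in a compact subset of

$$\mathcal P=\{L\ge0,\ h\ge0,\ s>0,\ L^2s<1-|m|\},$$

for the moment with $L,h>0$. The vector $X=(u_1,u_2,\sqrt Wy_1,L\sqrt Wy_2)$ obeys a first-order system whose matrix has the eigenvalues $ik$, where

$$k^2+\frac{\kappa^2}{x^2}=\Big(1-\frac{g^2}{1+\omega+L^2Wk}\Big)\Big(\frac{g^2}{s-Wk}-L^2\Big). \tag{9}$$

At $W=1/x=0$ this has two simple real roots. Their eigenvectors are $(1,\mp i\hat\sigma,0,0)$, where $\hat\sigma=L\sigma$ extends to a positive continuous function on $\mathcal P$.

For the third root, set $K=Wk$ and multiply (9) by $W^2(s-K)$. The result is an analytic equation with the simple root $K=s$ at $W=0$. For the fourth, set $K=L^2Wk$ and multiply by $L^4W^2(1+\omega+K)$, which gives the simple root $K=-(1+\omega)$. Normalize these two eigenvectors by $X_3=1$ and $X_4=1$, respectively. Their other components are then analytic in $\sqrt W$ and $1/x$, even at $L=0$, and vanish with $W$.

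All four roots are therefore real at large $x$. The eigenvector matrix satisfies $T=T_\infty+O(x^{-1/4})$ and $T'=O(x^{-5/4})$, with $T_\infty$ invertible. As in Levinson's method [18], $Z=T^{-1}X$ obeys

$$Z'=\big[i\,\mathrm{diag}(k)+O(x^{-5/4})\big]Z .$$

By Gronwall's inequality there is an $x_0$ such that, uniformly on the compact parameter set:

- **(a)** $|X(x)|/|X(x_0)|$ lies between two positive constants for $x\ge x_0$;
- **(b)** the four expressions in (6), divided by $L^3$, converge with an error $O(x^{-1/4})|X(x_0)|^2$.

Since $J(Y,Y)=0$, we have $F_{out}=F_{in}+F_++F_-$. By (a), $F_{out}/L^3$ is comparable to $|X(x_0)|^2$, and in particular it is positive.

The fluxes $F_\pm$ belong to short waves carried inward by the flow, whose energy in the falling frame tends to $\pm1$. In the incoming vacuum the negative-energy channel is filled and the other two are empty. Current conservation makes the scattering of admissible solutions unitary, so the ***emission rate*** in each outgoing mode is

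$$N_\kappa(\omega)=\frac{F_-}{F_{out}}\le1 . \tag{10}$$

This is the fermionic form of the prescription of [12]. By (b) with $L=1$, it is continuous in $\omega$ and $r_h$.

The map $(\chi_1,\chi_2,\psi_1,\psi_2)\to(\bar\chi_2,\bar\chi_1,-\bar\psi_2,-\bar\psi_1)$ reverses $\omega$ and $\kappa$, so antiparticles contribute as much as particles. The ***luminosity*** is thus

$$P=\frac2\pi\sum_{\kappa\ne0}|\kappa|\int_{|m|}^1\omega\,N_\kappa(\omega)\,d\omega . \tag{11}$$

We now compute $F_-$ by moving to a complex ray on which the negative-energy wave dominates the other three. Put

$$\tau=\int_0^r\frac{dr}{w},\qquad z=-i(1+\omega)\tau,\qquad \eta=e^{i\pi/3}\Big(\frac{2r_h}{3(1+\omega)^2}\Big)^{1/3},\qquad q=\frac{\omega-1}{\omega+1},$$

so that $r=\frac32\eta z^{2/3}$. Let $\psi_j=-g\varphi_j/(1+\omega)$, $\zeta=\eta z^{-1/3}$ and $\gamma=g^2(1-q)/2$. Then (4) becomes

$$\begin{aligned}
\partial_z\varphi_1&=\Big(q+\frac1{6z}\Big)\varphi_1+\chi_1, &\quad \partial_z\chi_1&=-\frac{2\kappa}{3z}\chi_1-\zeta(\chi_2+\gamma\varphi_2),\\
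\partial_z\varphi_2&=\Big(1+\frac1{6z}\Big)\varphi_2+\chi_2, &\quad \partial_z\chi_2&=\frac{2\kappa}{3z}\chi_2-\zeta(\chi_1-\gamma\varphi_1).
\end{aligned}\tag{12}$$

While working with (12) we divide the mode by $(3\eta/2)^n$, so that $\chi_L\sim z^{2n/3}$, and call the resulting vector $\Xi$. It is entire in $\eta$ and $q$, which we treat as independent parameters with $|\eta|\le\eta_0$ and $-1\le q\le1$. Constants $C$ below may depend on $m$ and $\eta_0$, but not on $n$.

For $|z|\ge z_0=C_0n$ with $C_0$ large, the quantities $\zeta$, $1/z$ and $\kappa/z$ are small. When they vanish, the matrix of (12) has the eigenvalues $1,q,0,0$. We claim that near each $q_0\in[-1,1]$ there is a matrix $T$, analytic in these quantities and in $q$, that brings it to the form $\mathrm{diag}(\lambda,\Lambda)$ with

$$(\Lambda-\lambda)+(\Lambda-\lambda)^\dagger\le0 . \tag{13}$$

For $q_0<1$ this follows from the spectral gap, with a suitable basis for the $3\times3$ block $\Lambda$. It then holds for complex $q$ near $q_0$ as well.

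For $q_0=1$, first separate the two eigenvalues near $1$ from the two near $0$. At $q=1$ we have $\gamma=0$, so the plane $\chi=0$ is invariant and the matrix acts on it as the scalar $1+1/(6z)$. The first block is therefore $1+1/(6z)+(1-q)\Lambda_1$, where $\Lambda_1$ is analytic and has eigenvalues near $0$ and $-1$. Diagonalizing $\Lambda_1$ gives (13) for real $q\le1$.

The eigenvalue $\lambda$ is even in $\zeta$, as one sees by reversing the signs of $\varphi_1$ and $\chi_1$. It equals $1+1/(6z)$ at $\zeta=0$, and second-order perturbation theory gives

$$\lambda=1+\frac1{6z}+\gamma\nu\zeta^2+O\big(|\zeta|^4+n|\zeta|^2/|z|\big).$$

We normalize $T$ so that the first row of $T^{-1}$ tends to the left eigenvector $\varphi_2+\chi_2$ as $z\to\infty$. Set

$$\mathcal E(z)=z^{1/6}\exp\big(z+3\gamma\nu\eta^2z^{1/3}\big),\qquad Z=T^{-1}\Xi/\mathcal E .$$

Then

$$\partial_zZ=\Big[\mathrm{diag}(0,\Lambda-\lambda)+O\big(|z|^{-4/3}+n|z|^{-5/3}\big)\Big]Z . \tag{14}$$

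By (13) and Gronwall's inequality, $Z$ is bounded on $[z_0,\infty)$. Its first component then converges, uniformly in the parameters. This defines

$$B_\kappa(\eta,q)=\lim_{z\to+\infty}\frac{\varphi_2+\chi_2}{\mathcal E(z)} . \tag{15}$$

The function $B_\kappa$ is jointly continuous up to $q=1$ and entire in $\eta$. For $q<1$ it is analytic in both variables.

The real $r$ axis is $z=-iz_1$ with $z_1>0$. There $|\mathcal E|=z_1^{1/6}$, and (a) shows that $Z$ is bounded and that $\chi/\mathcal E\to0$. Apply (13) and (14) along the half-line $-iz_1+[0,\infty)$. The first component of $Z$ changes on it by $O(z_1^{-1/3})$. Its limit is again $B_\kappa$, because this half-line can be joined to the real $z$ axis by segments of fixed length on which the error term in (14) tends to zero.

Hence $|\varphi_2|^2z_1^{-1/3}\to|B_\kappa|^2$ for real $r\to\infty$. Using $w=(1+\omega)|\eta|z_1^{-1/3}$ and restoring the normalization, we obtain the exact relation

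$$F_-=\frac{g^2}{1+\omega}\Big(\frac32\Big)^{2n}|\eta|^{2n+1}\,|B_\kappa(\eta,q)|^2 . \tag{16}$$

If $\eta=0$ or $q=1$, the equations for $\chi$ in (12) decouple and $B_\kappa=\int_0^\infty e^{-z}z^{-1/6}\chi_2\,dz$. Inserting the leading power of $\chi_2$ gives

$$B_n(0,q)=\Gamma\Big(\frac{2n}3+\frac56\Big),\qquad B_{-n}(0,q)=0,\qquad \partial_\eta B_{-n}(0,1)=-\frac{3\,\Gamma(\frac{2n}3+\frac32)}{2(2n+1)} . \tag{17}$$

Now fix any $r_h>0$. The function $B_\kappa(\eta(\omega),q(\omega))$ is analytic on the whole half-line $\omega\ge0$, including the frequencies above the cutoff. As $\omega\to\infty$ we have $(\eta,q)\to(0,1)$, so (17) shows that this function is not identically zero. For $\kappa<0$ we use here that $B_{-n}/\eta$ is continuous, by Cauchy's formula.

It follows that, *for every black hole mass and every partial wave, $N_\kappa(\omega)>0$ at all but finitely many frequencies in $(|m|,1)$.* The emission does not stop at any mass.

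## 3. Luminosity, spectrum and lifetime at the final stage

A positive luminosity could still decrease so fast that the black hole lives forever. To find the lifetime we need the behaviour of the full sum (11) as $r_h\to0$. We first bound every partial wave, and then evaluate the dominant one. Throughout, $r_h$ is bounded above by an arbitrary constant, on which $C$ may depend, and $\delta=1-\omega$.

We begin with the numerator of (10). On $0<z\le z_0$, Eq. (12) gives

$$\partial_z|\Xi|\le\Big(\frac{2n}{3z}+C+Cz^{-1/3}\Big)|\Xi| ,$$

so $|\Xi(z_0)|\le C^nn^{2n/3}$. Beyond $z_0$, Eq. (14) allows a further factor $\exp(Cn^{1/3})$ at most. Thus $|B_\kappa|\le C^nn^{2n/3}$, and

$$F_-\le C^n\,n^{4n/3}\,r_h^{(2n+1)/3}. \tag{18}$$

For $\kappa<0$, Eq. (17) and the Schwarz lemma give an extra factor $r_h^{2/3}$.

For the denominator we use a ***Bessel inequality*** of the kind familiar from Weyl–Titchmarsh theory. For every continuous two-component function $\Phi$ with compact support in $(0,\infty)$,

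$$\int_{|m|}^1\frac{|\langle\psi,\Phi\rangle|^2}{F_{out}}\,d\omega\le2\pi\|\Phi\|^2, \tag{19}$$

where the inner product is that of $L^2(dr)$.

To prove (19), take $R$ beyond the support of $\Phi$ and a frequency $\varpi$ with $\mathrm{Im}\,\varpi>0$. Both $\mu_1(\varpi)$ and $\mu_2(\varpi)$ have positive imaginary parts, so $\mathrm{Re}\,\sigma(\varpi)>0$. Let $\tilde Y$ be admissible at the origin and solve (4) with a source,

$$(\varpi-\beta-A)\tilde\psi=g\tilde\chi-\Phi,\qquad \tilde\psi(R)=0,\qquad \tilde\chi_2(R)=-i\sigma\tilde\chi_1(R).$$

Differentiating (5) gives $J(\tilde Y,\tilde Y)'=-2\,\mathrm{Im}\,\varpi\,|\tilde\psi|^2+2\,\mathrm{Im}(\Phi^\dagger\tilde\psi)$. Since $J(\tilde Y,\tilde Y)\le0$ at the origin,

$$\mathrm{Re}\,\sigma\,|\tilde\chi_1(R)|^2+\mathrm{Im}\,\varpi\int_0^R|\tilde\psi|^2dr\le\mathrm{Im}\,\mathcal G,\qquad \mathcal G(\varpi)=\langle\Phi,\tilde\psi\rangle . \tag{20}$$

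For $\Phi=0$ this forces $\tilde Y=0$. We have imposed three conditions on a three-dimensional family, so $\tilde Y$ exists, is unique and is analytic in $\varpi$.

By (20), $\mathrm{Im}\,\mathcal G\ge0$ and $|\mathcal G|\le\|\Phi\|^2/\mathrm{Im}\,\varpi$. Herglotz's theorem [19] states that such a function is the Stieltjes transform of a positive measure of mass at most $\|\Phi\|^2$. The integral of $\mathrm{Im}\,\mathcal G$ along any horizontal line is therefore at most $\pi\|\Phi\|^2$.

Next take $Y$ at the frequency $\bar\varpi$. Then $J(Y,\tilde Y)'=i\psi^\dagger\Phi$, and $J(Y,\tilde Y)$ vanishes at the origin. Hence

$$|\bar\sigma\chi_1(R)+i\chi_2(R)|\;|\tilde\chi_1(R)|=|\langle\psi,\Phi\rangle| .$$

Insert this in (20) and integrate over $\mathrm{Re}\,\varpi$. Fatou's lemma, applied first for $\mathrm{Im}\,\varpi\to0$ and then for $R\to\infty$, gives (19).

To use (19) we only need to know the mode near the origin. It satisfies $\psi_1=g\mathcal R_{\omega-1}\chi_1$ and $\psi_2=g\mathcal R_{\omega+1}\chi_2$, where

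$$\mathcal R_cf=i\int_0^r\frac{e^{-ic[\tau(r)-\tau(y)]}f(y)}{\sqrt{w(r)w(y)}}\,dy=\frac1c\Big[f-r^{1/4}\!\int_0^re^{-ic[\tau(r)-\tau(y)]}\big(y^{-1/4}f\big)'dy\Big]. \tag{21}$$

Suppose that $f(0)=0$ and $|f'(y)|\le Kby^{b-1}$ for $0<y\le r\le\rho$, with $b\ge3n/4$. The two forms of (21) give

$$|\mathcal R_cf|\le Kr^b\min\Big\{\frac{r}{bw},\frac3{|c|}\Big\}.$$

Since $g^2<2$, the operators on the right of the $\chi$ equations in (4) obey

$$|(g^2\mathcal R_{\omega+1}-1)f|\le7Kr^b,\qquad |(g^2\mathcal R_{\omega-1}+1)f|\le7QKr^b,\qquad Q=1+\min\Big\{\frac1\delta,\frac{\rho}{n\,w(\rho)}\Big\}.$$

The subleading component of $\chi$ is obtained by applying $r^{-n}\int_0^ry^n(\cdot)\,dy$ to its source. Its derivative is therefore at most twice the bound on that source. Eliminating it leaves one equation, with a linear operator $\mathcal V$ that contains each of the two operators once:

$$\chi_L'-\frac nr\chi_L=\mathcal V\chi_L,\qquad |\mathcal Vf(r)|\le\frac{98\,QK}{b+1}\,r^{b+1}. \tag{22}$$

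The inequality $|r\chi_L'/\chi_L-n|\le n/4$ holds near the origin. As long as it holds, we may apply (22) to $f=\chi_L$ with $b=3n/4$ and $K=\frac53r^{-b}|\chi_L(r)|$. This yields

$$\Big|\frac{r\chi_L'}{\chi_L}-n\Big|\le\frac{220\,Qr^2}{n}. \tag{23}$$

If $220\,Q\rho^2\le n^2/8$, this improves on the assumed inequality, so by continuity it holds on all of $(0,\rho]$. Integrating it gives $|\chi_L(\rho)|\ge e^{-n/16}\rho^n$. For all frequencies with $\delta\ge\delta_0\ge0$, the condition on $\rho$ is met by

$$\rho=c_0L_0\,n^{6/7},\qquad L_0=\max\big\{r_h^{1/7},\sqrt{\delta_0}\big\},$$

with $c_0$ small and independent of $n$.

Let $\Theta\ge0$ be a fixed smooth bump, rescaled to have unit integral and support in $[\rho-\rho/(10n),\rho]$. On this interval (23) gives $|\chi_L/\chi_L(\rho)-1|<1/2$, so

$$|\langle\chi_L,\Theta\rangle|\ge\tfrac12e^{-n/16}\rho^n .$$

By (4), $g\langle\chi_L,\Theta\rangle=(\omega\pm1)\langle\psi_L,\Theta\rangle-\langle\psi_L,A\Theta\rangle$, where $\psi_L$ has the same index as $\chi_L$. Since $nw(\rho)/\rho\le C$, we also have $\|\Theta\|^2+\|A\Theta\|^2\le Cn/\rho$. Applying (19) to $\Theta$ and to $A\Theta$, we find

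$$\int_{|m|}^{1-\delta_0}\frac{d\omega}{F_{out}}\le C^n\big(L_0\,n^{6/7}\big)^{-2n-1}. \tag{24}$$

Equations (18) and (24), with $\delta_0=0$, give the ***partial-wave bound***

$$\int_{|m|}^1N_\kappa\,d\omega\le C^n\,n^{-8n/21}\,r_h^{4(2n+1)/21}, \tag{25}$$

again with an extra factor $r_h^{2/3}$ for $\kappa<0$. The series (11) therefore converges uniformly for bounded $r_h$. Together with Sec. 2, this proves that $P$ is finite, continuous and positive at every mass. It also shows that all the waves with $\kappa\ne1$ together contribute $O(r_h^{20/21})$ as $r_h\to0$.

It remains to evaluate the wave $\kappa=1$. By (16) and (17), uniformly in $\omega$,

$$F_-=\frac{3\pi g^2r_h}{8(1+\omega)^3}\,\big[1+o(1)\big]. \tag{26}$$

For the denominator we use the variables (7) and write $F_{out}=L^3\mathcal A(L,s,h)$. We claim that $\mathcal A$ extends to a positive continuous function on all of $\mathcal P$, including the faces $L=0$ and $h=0$.

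To see this, solve (22) by iteration:

$$\chi_2=\sum_{j\ge0}f_j,\qquad f_0=r,\qquad f_{j+1}=r\int_0^r\mathcal Vf_j\,\frac{dy}y .$$

Induction with (22) gives $|f_j'|\le(2j+1)(25Qr^2)^j/(j!)^2$. For $\rho=Lx$ we have

$$Q\rho^2=x^2\big(L^2+\min\{1/s,\ x^{3/2}/h\}\big).$$

The series in the scaled variables thus converges locally uniformly wherever $(s,h)\ne(0,0)$.

Each term is continuous in the parameters. In (8) the operator (21) occurs with the flow strengths $h$ and $L^2h$. If the strength has a positive limit, continuity follows from the first form of (21). If it tends to zero, then $c$ stays away from zero, and the second form and the Riemann–Lebesgue lemma give $\mathcal R_cf\to f/c$. The bounds above justify dominated convergence at each step.

Hence $u(x)$ and $y(x)$ are locally bounded and continuous in the parameters on $\mathcal P$, and also at $s=0$, $h>0$. Property (b) then makes $\mathcal A$ continuous on $\mathcal P$. On the faces, $X$ is a nonzero solution of a reduced first-order system, so $X(x_0)\neq0$ and (a) gives $\mathcal A>0$. This proves the claim.

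On the face $h=0$, with $L=1$, we have $\chi_2=\sin(kr)/k$ with $k=\sqrt{\mu_1\mu_2}$, and so $F_{out}=1/(2k\mu_1)$. The ***small-mass spectrum*** at fixed frequency is therefore

$$N_1(\omega)=\frac{3\pi}{4}\,\frac{(1-m)(\omega-m)\sqrt{\omega^2-m^2}}{(1-\omega)^{3/2}(1+\omega)^{7/2}}\;r_h\,\big[1+o(1)\big]. \tag{27}$$

This is not integrable at $\omega=1$, so the luminosity is decided close to the cutoff. There we choose

$$L=L_*=(r_h/D^2)^{1/7},\qquad h=D,\qquad s=D\theta,\qquad\text{so that}\quad 1-\omega=DL_*^2\,\theta .$$

On the face $L=0$ we have $y_2=gu_2/2$. In terms of $U=-u_1/\nu$, $V=u_2$ and $S=gy_1$, Eq. (8) becomes a system that contains neither $m$ nor $r_h$:

$$U'+\frac Ux=V,\qquad V'-\frac Vx=-S,\qquad \theta S+ix^{-1/4}\big(x^{-1/4}S\big)'=U . \tag{28}$$

Our solution has $V\sim x$ and $U,S=O(x^2)$ at the origin. We find $\mathcal A(0,D\theta,D)=\nu\,a(\theta)$, and define the number $I$, by

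$$a(\theta)=\lim_{x\to\infty}\frac{|U-i\sqrt\theta\,V|^2}{2\sqrt\theta},\qquad I=\int_0^\infty\frac{d\theta}{a(\theta)} . \tag{29}$$

Thus $L_*\,|d\omega|/F_{out}=D\,d\theta/\mathcal A$ tends to $g^2d\theta/a(\theta)$ at each $\theta>0$. To pass to the limit under the integral, fix $0<\delta_1<1-|m|$ and $\theta_0>0$, and divide the frequencies into three ranges.

*The range $\delta\ge\delta_1$.* By (24), the integral of $1/F_{out}$ is bounded. Its contribution vanishes after multiplication by $L_*$.

*The range $\delta\le\delta_1$, $\theta\ge\theta_0$.* We may also evaluate $F_{out}$ with $L=\sqrt\delta$, which gives

$$F_{out}=\delta^{3/2}\mathcal A\big(\sqrt\delta,\,1,\,D(D\theta)^{-7/4}\big).$$

These arguments stay in a compact subset of $\mathcal P$. Hence $\mathcal A(L_*,D\theta,D)\ge\mathrm{const}\cdot\theta^{3/2}$, and dominated convergence applies.

*The range $\theta\le\theta_0$.* We must exclude a concentration of weight at $\theta=0$. At that point the solution of (28) is

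$$\frac Vx=\sum_{j\ge0}v_j\,x^{7j/2},\qquad v_0=1,\qquad v_{j+1}=\frac{i\,v_j}{(\frac{7j}2+3)(\frac{7j}2+\frac{13}4)(\frac{7j}2+\frac72)} .$$

This is a nonconstant entire function of $x^{7/2}$, of order $1/3$. By the Phragmén–Lindelöf theorem [20], an entire function of order below $1/2$ that is bounded on a ray is constant. So $V/x$ is unbounded. Since $(V/x)'=-S/x$, the function $S$ is not square integrable.

For any $K$ we can therefore choose a continuous $\Phi$ of compact support and unit norm in $L^2(dx)$ such that $|\langle y_1,\Phi\rangle|>2K$ at $L_*=\theta=0$. By continuity, $|\langle y_1,\Phi\rangle|>K$ when $L_*$ and $\theta$ are small. Inequality (19) keeps its form under the scaling (7), and gives

$$\int_0^{\theta_0}\frac{D\,d\theta}{\mathcal A(L_*,D\theta,D)}\le\frac{2\pi}{K^2}$$

for small $\theta_0$ and $L_*$. This range is thus uniformly negligible as $\theta_0\to0$. Fatou's lemma gives the same bound for the limit, so $0<I<\infty$.

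Combining the three ranges with (11), (25) and (26), we get $P\simeq\frac2\pi\cdot\frac{3\pi g^2r_h}{64}\cdot\frac{g^2I}{L_*}$. With $l$ restored, the ***final-stage luminosity*** is

$$\boxed{\;P=\frac{C_m}{l^2}\Big(\frac{r_h}{l}\Big)^{6/7}\big[1+o(1)\big],\qquad C_m=\frac{3I}{32}\,(1-ml)^2\Big(\frac{1-m^2l^2}{2}\Big)^{2/7}.\;} \tag{30}$$

The same argument gives the ***line shape***. In the variable

$$\theta=\Big(\frac{2}{1-m^2l^2}\Big)^{3/7}\Big(\frac l{r_h}\Big)^{2/7}(1-l\omega), \tag{31}$$

the normalized power spectrum converges to $d\theta/[I\,a(\theta)]$.

Finally, we adopt the quasi-static law $dM/dt=-P(M)$. Since $P$ is continuous and positive, and since $6/7<1$, the ***lifetime*** $t_*=\int_0^{M_0}dM/P$ is finite for every initial mass $M_0$. Integrating (30) near the end point gives

$$M(t)=\frac{l}{2G}\Big[\frac{2GC_m}{7\,l^3}\,(t_*-t)\Big]^7\big[1+o(1)\big]. \tag{32}$$

Let us compare these results with earlier findings. The remnant of [7] has $r_h=l/(2\pi)$. In the freely falling frame a black hole of this size radiates in every partial wave, so the remnant is not a consequence of the dispersion relation (1). The remnants obtained from the generalized uncertainty principle [21] and in some rainbow models [22] are also inferred from a mass–temperature relation. Our calculation does not apply to those models, but it shows that such an inference needs to be checked against the wave equation. In a model of dimensional reduction, the luminosity was found to approach a constant as $M\to0$ [23], whereas here it vanishes. Lastly, (30) scales as $l^{-20/7}$ at fixed $r_h$, which no finite order of the series in [9,10] can produce.

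## 4. Conclusions and Discussions

We have studied the evaporation of a Schwarzschild black hole into fermions obeying the dispersion relation (1) in the freely falling frame. The emission rate (10) holds for every mass and angular momentum, and the total luminosity is always finite and positive. At the final stage the black hole emits mainly $j=1/2$ quanta with energies just below $1/l$. Its luminosity decreases as $M^{6/7}$ and its lifetime is finite. There is neither a remnant nor a final explosion.

The exponent has a simple heuristic reading. Pairs are created at $|z|\sim1$, that is, at $r\sim(r_hl^2)^{1/3}$, which lies far outside a small horizon. A particle of momentum $k\gg1/l$ has a group velocity of order $(lk)^{-3}$. It escapes only if this exceeds the inflow speed $\sqrt{r_hk}$ at a distance of one wavelength, which requires $lk\lesssim(l/r_h)^{1/7}$. By (27) the power per unit $k$ is proportional to $r_h$ and independent of $k$, so the total is proportional to $r_h^{6/7}$.

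The results concern a test field obeying (2), in the incoming vacuum of the freely falling frame. Another frame, or another wave equation with the same low-energy expansion, may give another exponent. The number $I$ is defined by (28) and (29), and we have shown it to be finite and positive without evaluating it. We have not rederived the thermal limit $r_h\gg l$, which is treated for related dispersive equations in [11–14].

Equation (32) also assumes a classical, slowly changing geometry, which cannot be trusted below the Planck mass $M_p$. The regime $r_h\ll l$ overlaps with $M\gg M_p$ when $\xi_2\ll1$. In that case the black hole passes through the proposed remnant mass $M_p/(4\pi\xi_2)$ while it is still far heavier than the Planck mass.

## References

[1] G. Amelino-Camelia, Int. J. Mod. Phys. D 11 (2002) 35.

[2] G. Amelino-Camelia, J. Ellis, N. E. Mavromatos, D. V. Nanopoulos, S. Sarkar, Nature 393 (1998) 763.

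[3] T. Jacobson, S. Liberati, D. Mattingly, Nature 424 (2003) 1019.

[4] J. Ellis, N. E. Mavromatos, A. S. Sakharov, Astropart. Phys. 20 (2004) 669.

[5] S. I. Kruglov, *Modified Dirac equation with Lorentz invariance violation and its solutions for particles in an external magnetic field*, arXiv:1210.0509.

[6] S. W. Hawking, Commun. Math. Phys. 43 (1975) 199.

[7] G.-P. Li, J. Pu, Q.-Q. Jiang, X.-T. Zu, *An application of Lorentz invariance violation in black hole thermodynamics*, arXiv:1703.06436.

[8] G.-P. Li, K.-J. He, B.-B. Chen, *Lorentz violation, quantum tunneling and information conservation*, arXiv:2009.14632.

[9] J. Tao, P. Wang, H. Yang, *Black hole radiation with modified dispersion relation in tunneling paradigm: static frame*, arXiv:1505.03045.

[10] P. Wang, H. Yang, S. Ying, *Black hole radiation with modified dispersion relation in tunneling paradigm: free-fall frame*, arXiv:1505.04568.

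[11] W. G. Unruh, Phys. Rev. D 51 (1995) 2827.

[12] S. Corley, T. Jacobson, Phys. Rev. D 54 (1996) 1568.

[13] A. Coutant, R. Parentani, S. Finazzi, Phys. Rev. D 85 (2012) 024021.

[14] F. Del Porro, S. Liberati, M. Schneider, *Hawking radiation with dispersion: reconciling the Bogoliubov and tunneling approaches*, arXiv:2604.24861.

[15] S. Finazzi, R. Parentani, *Hawking radiation in dispersive theories, the two regimes*, arXiv:1202.6015.

[16] S. Robertson, U. Leonhardt, *Integral method for the calculation of Hawking radiation in dispersive media I*, arXiv:1403.7213.

[17] A. Lasenby, C. Doran, J. Pritchard, A. Caceres, S. Dolan, Phys. Rev. D 72 (2005) 105014.

[18] E. A. Coddington, N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

[19] G. Teschl, *Mathematical Methods in Quantum Mechanics*, American Mathematical Society, 2009.

[20] E. C. Titchmarsh, *The Theory of Functions*, 2nd ed., Oxford University Press, 1939.

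[21] R. J. Adler, P. Chen, D. I. Santiago, Gen. Rel. Grav. 33 (2001) 2101.

[22] B. Mu, P. Wang, H. Yang, *Thermodynamics and luminosities of rainbow black holes*, arXiv:1507.03768.

[23] F. Saueressig, A. Khosravi, *Black hole remnants from dynamical dimensional reduction?*, arXiv:2111.05018.
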